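\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmrk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\Lie}{\mathcal L}
\newcommand{\bS}{\mathbf S}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\dl}{\partial_\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A Torelli theorem for twistor distributions]{A Torelli theorem for twistor distributions, hidden symmetries and projective duality}
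\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The space of self-dual null 2-planes of a conformal 4-manifold of signature $(2,2)$ carries a rank 2 distribution, the twistor distribution. We prove that, as a rule, the germ of this distribution at one point determines the conformal structure. The exceptions depend on finitely many functions of two variables, and ``two'' is optimal. The rule therefore applies also to generic Einstein metrics and to generic self-dual metrics. A refinement shows that a generic pair of surfaces is determined, up to scale, by its rolling distribution. We also prove that ``hidden'' infinitesimal symmetries, such as the $\mathrm G_2$-symmetry of the dancing metric, require an integrable field of real or complex self-dual null 2-planes. Without such fields the ambiguity in the conformal structure is finite and universally bounded. Examples built from projective duality show that it can still occur.
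\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take a point $(x,y)$ of the plane, a line $y=ax+b$ passing through it, and two more variables $u,v$. Let them move subject to the three equations
\begin{equation}\label{ode}
v'=(x+a)u',\qquad y'=ax'+y^2b^2u',\qquad x'+a'=2yb(xy+ab)u'.
\end{equation}
The solutions are the integral curves of a rank 2 distribution $\D$ on a 5-manifold. If one forgets the line, they become the null curves with parallel self-dual tangent plane of a split-signature metric in the variables $u,v,x,y$. In other words, $\D$ is the \emph{twistor distribution} of this metric. But Eqns.~\eqref{ode} are invariant under the map
\begin{equation}\label{iota}
\iota:(u,v,x,y,a,b)\mapsto(-u,-v,a,-b,x,-y),
\end{equation}
which exchanges point and line. So one may forget the point instead, and $\D$ becomes the twistor distribution of a second 4-manifold. Near general corresponding points, the two 4-manifolds are not conformally equivalent.

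Does a small piece of a twistor distribution remember the conformal structure it came from? In Penrose's theory \cite{Pen} it does not, since there the distribution is integrable and has no local invariants. Nor does it in the example above. Nor does it for the dancing metric of Bor, Hern\'andez Lamoneda and Nurowski \cite{BHN}, whose twistor distribution has a 14-dimensional symmetry algebra, with only 8 dimensions coming from conformal symmetries.

We show that the answer is nevertheless ``yes'' in general. Three topics are treated:
\begin{itemize}
\item the size of the set of exceptions;
\item the cause of hidden symmetries;
\item the consequences for Einstein metrics and for rolling surfaces.
\end{itemize}

\subsection{Summary of main results}

Throughout, $(M,[g])$ is a smooth oriented conformal 4-manifold of signature $(2,2)$. Conformal factors may have either sign, and conformal maps preserve orientation. We abbreviate self-dual to SD. The circle bundle of SD null 2-planes is $\T^+M\to M$, its vertical line field is $V$, and its twistor distribution is $\D$. By \cite{AN}, $\D$ is a $(2,3,5)$-distribution away from the principal planes of the SD Weyl tensor $\cW^+$.

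An \emph{equivalence} is a diffeomorphism which preserves the distributions, between open sets on which they are $(2,3,5)$. These open sets may be arbitrarily small, so they need not contain any twistor circle.

\subsubsection{The Torelli theorem}

Call $x\in M$ \emph{exceptional} if for some $z\in\T^+M$ over $x$ there is an equivalence $\varphi$, from a neighborhood of $z$ to an open subset of some $\T^+M'$, such that $d\varphi(V_z)$ is not vertical. If $M$ has no exceptional points, then every equivalence from an open subset of $\T^+M$ to any twistor space is locally induced by a conformal map (Lemma~\ref{fibre}).

We measure the set of exceptions by counting jets. Let $J^n$ be the space of $n$-jets of metrics at $0\in\R^4$. Changes of coordinates and conformal rescalings act on it through a group $G_n$ of dimension
$$\gamma_n=4\binom{n+5}{4}-4+\binom{n+4}{4}.$$
Let $Y_n\subset J^n$ be the Zariski closure of the set of $n$-jets of metrics at exceptional points, taken in all coordinates and all conformal scales. A class of conformal structures depending on functions of $d$ variables is one whose $n$-jets fill a set of dimension $\gamma_n$ plus a quantity of order $n^d$. For the class of all conformal structures, $d=4$.

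\begin{theorem}\label{torelli}
There is a constant $C$ such that, for all large $n$,
$$\gamma_n+n^2\le\dim Y_n\le\gamma_n+Cn^2.$$
That is, the exceptional conformal structures depend on functions of exactly two variables.
\end{theorem}

\begin{cor}\label{generic}
\
\begin{enumerate}
\item On any oriented 4-manifold, the split-signature metrics without exceptional points contain a set which is open and dense among all split-signature metrics, in the Whitney topology.
\item The exceptional structures have infinite codimension among the conformal classes of Einstein metrics of any prescribed scalar curvature, zero included. The same holds among self-dual conformal structures.
\end{enumerate}
\end{cor}

Here ``infinite codimension'' means that the dimension of the set of $n$-jets of the class exceeds $\dim Y_n$ by an amount tending to infinity.

The twistor fibration can in fact be recovered without solving any differential equation. In suitable coordinates $y^1,\dots,y^5$, a $(2,3,5)$-distribution $\D$ is described by six functions $f=(f^r_m)$, through
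\begin{equation}\label{graph}
[\D,\D]=\Big\{dy^r=\sum_{m=1}^3f^r_m\,dy^m,\quad r=4,5\Big\}.
\end{equation}

\begin{theorem}\label{formula}
There is a universal vector field $Z_f$, whose components are polynomials in $f$ and its derivatives, with the following properties. It is non-zero for the generic twistor distribution, and it is vertical in every realization of $\D$ as a twistor distribution. Thus, wherever $Z_f\ne0$, the integral curves of $Z_f$ are the only possible twistor fibres for $\D$.
\end{theorem}

\subsubsection{Hidden symmetries and integrable null planes}

Call $(M,[g])$ \emph{shearing} if no open subset carries an integrable field of SD null 2-planes, real or complex. A real field of this kind is a foliation by SD null surfaces, and a nowhere real one is an orthogonal complex structure. The dancing metric has two such foliations, and a product of riemannian surfaces has such a complex structure. An infinitesimal symmetry of $\D$ is \emph{hidden} if it is not locally the lift of a conformal Killing field.

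\begin{theorem}\label{hidden}
If $(M,[g])$ is shearing, then $\D$ has no hidden infinitesimal symmetry on any open subset of $\T^+M$.
\end{theorem}

\begin{cor}\label{GS}
\
\begin{enumerate}
\item An Einstein metric whose $\cW^+$ has four distinct principal planes over $\C$ at each point has no hidden infinitesimal symmetries.
\item A conformal structure whose twistor distribution has $\mathfrak g_2$-symmetry carries an integrable field of real or complex SD null 2-planes near each point of a dense open set.
\end{enumerate}
\end{cor}

\begin{theorem}\label{finite}
There is a universal number $N_0$ with the following property. At any point of any $(2,3,5)$-distribution, the vertical line fields of its realizations as the twistor distribution of a shearing conformal structure have at most $N_0$ different Taylor series. In particular, an analytic germ has at most $N_0$ analytic shearing realizations.
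\end{theorem}

\subsubsection{Projective duality and rolling}

One cannot take $N_0=1$, and Thm.~\ref{hidden} has no analog for discrete symmetries.

\begin{theorem}\label{duality}
Let $\Phi$ be a polynomial of degree at most $2$ in $(x,y)$ and at most $2$ in $(a,b)$, whose coefficients are functions of $(u,v)$, and in which $y^2b^2$ has coefficient $1$. On the 5-manifold $\{y=ax+b\}$, the rank 3 distribution
\begin{equation}\label{pfaff}
dv-(x+a)\,du=0,\qquad dy-a\,dx-\Phi\,du=0
\end{equation}
contains a rank 2 distribution which is the twistor distribution of two shearing conformal structures, one in the variables $(u,v,x,y)$ and the other in $(u,v,a,b)$. For $\Phi=y^2b^2$ it is given by Eqns.~\eqref{ode}, and the germs of the two structures at general corresponding points are not conformally equivalent.
\end{theorem}

These examples also give the lower bound in Thm.~\ref{torelli}.

The rolling distribution of two riemannian surfaces is the twistor distribution of their product, equipped with the difference metric \cite{AN}. Pairs of surfaces depend only on functions of two variables, so Thm.~\ref{torelli} says nothing about them. Its proof does.

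\begin{theorem}\label{rolling}
Describe two riemannian surfaces by their conformal factors $U_1,U_2$ in isothermal coordinates. The $n$-jets of $(U_1,U_2)$ at exceptional points of the product lie in an algebraic set of dimension $O(n)$, inside a space of dimension $(n+1)(n+2)$.

If the product has no exceptional points, then every equivalence of its rolling distribution with that of another pair is locally induced by two homotheties with a common ratio, possibly after the surfaces are interchanged.
\end{theorem}

\subsection{Background}

The non-integrable twistor distribution was introduced by An and Nurowski \cite{AN}. Work on it has centered on the question of when it has $\mathfrak g_2$-symmetry. The known cases include spheres of radius ratio $3:1$ (Bryant; see \cite{BM}), three surfaces rolling on a plane \cite{AN}, some Pleba\'nski metrics \cite{AN2}, and the dancing metric \cite{BHN}. Bor, Makhmali and Nurowski \cite{BMN} computed the Cartan quartic for para-K\"ahler-Einstein metrics.

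The closest earlier work is that of Nurowski, Sagerschnig and The \cite{NST}. They study the pair $(V,\D)$, whose symmetries are exactly the conformal ones, and classify the multiply-transitive pairs for which $\D$ has $\mathfrak g_2$-symmetry. Our question is when $\D$ alone determines $V$, with no assumption of flatness or homogeneity. We know of no earlier general result on it.

The main step is Prop.~\ref{key}. It replaces a familiar argument of twistor theory, that a holomorphic section of $\cO(1)$ on a twistor line is linear. Here the section is given only near one point, and an overdetermined system which it satisfies takes the place of global regularity.

Several ideas are borrowed. Deducing a generic Torelli theorem from first order deformations goes back to Hodge theory \cite{Do}. Characteristic varieties were used to bound symmetry algebras of distributions in \cite{Kr1}. Part (b) of Prop.~\ref{key} is modeled on Kashiwara's estimate for the characteristic variety of a proper direct image \cite{Ka}, although we prove it directly. The one deep result used in the main argument is Gabber's theorem \cite{Ga}.

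The proofs do not give values for $C$, $N_0$ or the order of $Z_f$, and we do not classify the exceptional structures.

\section{The twistor distribution and its linearization}

\subsection{Frames}\label{frames}

Locally there is a coframe $\alpha^0,\alpha^1,\beta^0,\beta^1$ such that $g=\alpha^0\beta^1-\alpha^1\beta^0$ and the SD null 2-planes are the common kernels of
$$\theta^i=\alpha^i+\lambda\beta^i,\qquad i=0,1.$$
Thus $\lambda$ is a fibre coordinate on $\T^+M$. Let $A_0,A_1,B_0,B_1$ be the dual frame, and let $\E=\{\theta^0=\theta^1=0\}$, a rank 3 distribution on $\T^+M$.

The following facts can be found in \cite[Sect.~2.2]{NST}. The twistor distribution is the only rank 2 subbundle $\D\subset\E$ with $[\D,\D]\subset\E$. It is spanned by
$$L_j=B_j-\lambda A_j+c_j\dl,\qquad j=0,1,$$
where the $c_j$ are the polynomials in $\lambda$ obtained by solving $d\theta^i(L_0,L_1)=0$. One has
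\begin{equation}\label{brackets}
[L_0,L_1]\equiv\Psi\,\dl\pmod\D,\qquad d\theta^i(\dl,L_j)=\delta^i_j,
\end{equation}
where the quartic $\Psi(\lambda)$ represents $\cW^+$. Where $\Psi\neq0$, the distribution $\D$ is $(2,3,5)$ and $[\D,\D]=\E$.

Near $\lambda=\infty$ we interchange $\alpha$ and $\beta$. This replaces $\lambda,\theta^i,L_j$ by $\mu=1/\lambda$, $\mu\theta^i$, $-\mu L_j$.

\begin{lemma}\label{fibre}
An equivalence which preserves the vertical line fields is locally induced by a conformal map.
\end{lemma}

\begin{proof}
Locally it covers a diffeomorphism $M\to M'$. Since it preserves $\E$, the differential of this diffeomorphism maps an arc of SD null planes at each point to SD null planes, in the way prescribed by the equivalence. Such an arc sweeps out an open part of the null cone, and this determines the cone.
\end{proof}

A real or complex function $\lambda_0$ on $M$ defines a field of SD null planes. Put $t=\lambda-\lambda_0$. The two fields $L_j-(L_jt)\dl$ are tangent to $\{t=0\}$. By Eqn.~\eqref{brackets}, $d\theta^0$ and $d\theta^1$ take on this pair the values $L_1t$ and $-L_0t$. Hence the plane field is integrable if and only if
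\begin{equation}\label{integrable}
L_0t\equiv L_1t\equiv0\pmod t.
\end{equation}
We then call $\lambda_0$ \emph{integrable}. Applying Eqn.~\eqref{brackets} to $t$ shows that an integrable $\lambda_0$ is a root of $\Psi$.

\subsection{The symmetry operator}\label{linear}

For a pair of 1-forms $\eta=(\eta^0,\eta^1)$ put
$$\la\eta\ra=\big(\eta^0(L_1),\ \eta^0(L_0)-\eta^1(L_1),\ \eta^1(L_0)\big).$$
If $X=w\dl+v^jL_j$ is a section of $\E$, then
\begin{equation}\label{inE}
(\Lie_X\theta^i)(L_j)=w\,\delta^i_j,\qquad(\Lie_X\theta^i)(\dl)=-v^i.
\end{equation}
So for an arbitrary vector field $X$, the triple $\la\Lie_X\theta\ra$ depends only on the pair $\omega=\theta(X)$. We denote it by $\bS\omega$. Explicitly,
\begin{equation}\label{S}
\bS\omega=\big(L_1\omega^0,\ L_0\omega^0-L_1\omega^1,\ L_0\omega^1\big)+\text{terms of order zero},
\end{equation}
with coefficients polynomial in $\lambda$. In the chart at infinity, $\omega$ and $\bS\omega$ are replaced by $\mu\omega$ and $-\mu^2\bS\omega$.

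\begin{lemma}\label{lin}
\
\begin{enumerate}
\item[(a)] Let $\dot\alpha^i,\dot\beta^i$ be a variation of the coframe on $M$, and let $\dot\theta$, $\dot g$ be the induced variations. Then $\la\dot\theta\ra$ is a polynomial of degree at most $2$ in $\lambda$. It vanishes if and only if $\dot g$ is a multiple of $g$.
\item[(b)] If $\omega=\theta(X)$ satisfies $\dl^2\omega=0$, then $\omega=\theta(X_0)$ for a vector field $X_0$ on $M$. If also $(\Lie_X\theta)(\dl)=0$, then $X=X_0+w\dl$ for some $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is clear. On the general null vector $\zeta=v^j(B_j-\lambda A_j)$ one has $\dot g(\zeta,\zeta)=v^1\dot\theta^0(\zeta)-v^0\dot\theta^1(\zeta)$. Up to sign, the coefficients of this quadratic form in $v$ are the components of $\la\dot\theta\ra$.

(b) The four coefficients of $\omega^0,\omega^1$ prescribe $\alpha^i(X_0)$ and $\beta^i(X_0)$. Then $X-X_0$ lies in $\E$, and $(\Lie_{X_0}\theta)(\dl)=0$. Now use Eqn.~\eqref{inE}.
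\end{proof}

\begin{rmrk}
These computations are formal. They remain valid when the coframe has coefficients in an abstract differential field, and the components of $X,\dot\alpha,\dot\beta$ lie in a module over the ring of differential operators. The words ``on $M$'' then mean that the components are killed by $\dl$.
\end{rmrk}

\section{A Liouville theorem along the twistor lines}

\subsection{Characteristic varieties}

In this section $k$ is an algebraically closed field of characteristic zero, with commuting derivations $\partial_1,\dots,\partial_4$. We fix a coframe with coefficients in $k$, such that $\Psi\ne0$ in $k[\lambda]$. Integrability of $\lambda_0\in\PP^1(k)$ is defined by Eqn.~\eqref{integrable}, in either chart.

Put $K=k(\lambda)$, with $\partial_i\lambda=0$ and $\dl k=0$. Let $\cR=k[\partial_1,\dots,\partial_4]$ be the ring of differential operators ``on $M$''. If $B$ is $k[\lambda]$, a localization of it, or a differential field containing it, we write $B[\partial]$ for the ring of differential operators in $\partial_1,\dots,\partial_4,\dl$ with coefficients in $B$. The symbols of these five derivations are denoted by $\xi_1,\dots,\xi_4,\tau$.

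All these rings are noetherian. A finitely generated module $N$ over one of them has a characteristic variety $\Ch N$, the support of its associated graded module. We use the following facts. The first three are elementary \cite{Bj}.

\begin{enumerate}
\item[(C1)] If $N_1\subset N$, then $\Ch N=\Ch N_1\cup\Ch(N/N_1)$.
\item[(C2)] If $N$ has one generator, then $\Ch N$ is the zero set of the symbols of the operators which kill it.
\item[(C3)] If $\xi$ and $\tau$ vanish on $\Ch N$, then $N$ is finitely generated over $B$. When the coefficients form a field, the derivatives of order at most $n$ of a finite set of generators span a space whose dimension has order $n^{\dim\Ch N}$.
\item[(C4)] If the symbols of two vector fields vanish on $\Ch N$, so does the symbol of their bracket.
\end{enumerate}

Fact (C4) is a case of Gabber's theorem \cite{Ga}: over a filtered ring whose associated graded ring is a commutative noetherian $\Q$-algebra, the radical ideal of $\Ch N$ is closed under the Poisson bracket.

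\begin{lemma}\label{char}
If $N$ is generated over $B[\partial]$ by $\omega^0,\omega^1$ with $\bS\omega=0$, then the symbols of $L_0,L_1$ and of all their iterated brackets vanish on $\Ch N$.
\end{lemma}

\begin{proof}
Let $\ell_j$ be the symbol of $L_j$. By Eqn.~\eqref{S}, in the graded module $\ell_1\omega^0=\ell_0\omega^1=0$ and $\ell_0\omega^0=\ell_1\omega^1$. So $\ell_0^2$ and $\ell_1^2$ kill both generators. Now apply (C4).
\end{proof}

\begin{definition}
A module over $\cR$, or over $B[\partial]$ with $B$ a field, is \emph{thin} if the characteristic variety of each finitely generated submodule lies in a finite union of lines and totally null 2-planes of the $\xi$-space $\{\tau=0\}$.
\end{definition}

The lines and planes pass through the origin, and may be defined over the algebraic closure. Nullity refers to the metric dual to $g$. By (C1), submodules, quotients, sums and extensions of thin modules are thin.

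\subsection{The statement}

\begin{proposition}\label{key}
Let $N$ be any $K[\partial]$-module, and let $\omega\in N^2$ satisfy $\dl^3(\bS\omega)=0$. Put $s=\dl^2\omega$.
\begin{enumerate}
\item[(a)] If no $\lambda_0\in\PP^1(k)$ is integrable, then $s=0$.
\item[(b)] In all cases, the components of $s$ generate a thin submodule.
\end{enumerate}
\end{proposition}

For both parts let $H\subset N$ be the kernel of $\dl$, which is an $\cR$-module. Elements of $H$ which are independent over $k$ are independent over $K$, as one sees by differentiating a shortest relation. So the submodule $KH\subset N$ is isomorphic to $K\otimes_kH$. We view its elements as rational functions of $\lambda$ with values in $H$. The hypothesis says that $\bS\omega$ is a polynomial of degree at most 2 in $\lambda$ with coefficients in $H^3$. It therefore holds in the chart at infinity as well.

\subsection{Proof of part (a)}

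Consider the ideal of $k[\lambda]$ generated by the determinants of all 5-tuples taken from $L_0,L_1$ and their iterated brackets. It is non-zero because $\Psi\ne0$. It is stable under $L_0$ and $L_1$, by the Leibniz rule for the Lie derivative of a determinant. Suppose its generator has a root $\lambda_0$ of multiplicity $m\geq1$. Then $t^m$ divides $L_j(t^m)$, so $\lambda_0$ is integrable, contrary to the hypothesis. Hence the ideal is the whole ring, and the brackets span all vector fields over $k[\lambda]$.

Let $\mathcal K$ be the $k[\lambda][\partial]$-module with two generators $\kappa^0,\kappa^1$ and the relations $\bS\kappa=0$. By Lemma~\ref{char} and (C3), it is finitely generated over $k[\lambda]$. The same holds in the chart at infinity, with generators $\mu\kappa^i$. The two modules glue to a coherent sheaf on $\PP^1_k$, on which $\dl$ defines a connection.

Such a sheaf has a global basis of horizontal sections. Indeed, it is locally free, hence a sum of line bundles. Each summand inherits a connection and so has degree zero. The connection matrix then consists of global 1-forms on $\PP^1$, which vanish.

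In a horizontal basis, $\kappa^i$ is polynomial in $\lambda$ and $\mu\kappa^i$ is polynomial in $\mu$. So $\dl^2\kappa=0$ in $\mathcal K$. This is an identity of operators,
$$\dl^2=P\circ\bS,$$
where $P$ is a $2\times3$ matrix over $k[\lambda][\partial]$. Applying it to $\omega$, we find that $s$ is a polynomial in $\lambda$ with coefficients in $H^2$. In the other chart, the same argument shows that $\partial_\mu^2(\mu\omega)=\lambda^3s$ is a polynomial in $\mu$. Hence $s=0$. \qed

\subsection{Proof of part (b)}

Let $H_0$ be the sum of all thin $\cR$-submodules of $H$. Then $H/H_0$ has no non-zero thin submodule, and $KH_0$ is thin by (C2). We shall find many operators in $\cR$ which turn $\omega$ into a rational function, and show that modulo $H_0$ these functions have no poles.

\medskip\noindent\emph{Step 1: making $\omega$ rational.} Let $\bar\omega$ be the class of $\omega$ modulo $KH$. Then $\bS\bar\omega=0$. As $\Psi\ne0$, the brackets of $L_0,L_1$ span all vector fields over $K$. By Lemma~\ref{char} and (C3), the components of $\bar\omega$ generate a $K[\partial]$-module of finite dimension over $K$.

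Choose a basis of this module. Let $q(\lambda)$ be a common denominator for the coordinates of $\bar\omega$ and for the matrices of $\partial_1,\dots,\partial_4$. If $P\in\cR$ has order at most $n$, then the coordinates of $q^{n+1}P\bar\omega$ are polynomials of degree $O(n)$. So these elements $P\bar\omega$ span a space of dimension $O(n)$ over $k$. Define the left ideal
$$\mathfrak a=\{P\in\cR\mid P\omega^0,P\omega^1\in KH\}.$$
Since $\cR/\mathfrak a\simeq\cR\bar\omega$, (C3) shows that $\Ch(\cR/\mathfrak a)$ lies in a finite union of lines.

\medskip\noindent\emph{Step 2: there are no poles.} Let $P\in\mathfrak a$ and $\lambda_0\in k$. Put $t=\lambda-\lambda_0$ and let $\cO\subset K$ be the local ring at $\lambda_0$. We claim that $P\omega^i\in\cO H+KH_0$.

Work in the $\cO[\partial]$-module $N/(\cO H+KH_0)$. There $\bS\omega=0$, so the symbols of $L_0,L_1$ vanish on the characteristic variety of the submodule $N_1$ generated by $\omega^0,\omega^1$. The class of $P\omega^i$ lies both in $N_1$ and in $(K/\cO)\otimes_k(H/H_0)$. Suppose it is not zero. Multiplying it by a power of $t$, we find in $N_1$ an element $t^{-1}\otimes c$ with $0\ne c\in H/H_0$.

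We compute the characteristic variety of the module generated by this element. The derivations $\hat\partial_i=\partial_i+(\partial_i\lambda_0)\dl$ commute with each other, with $\dl$ and with $t$. For $Q\in\cR$, let $\hat Q$ be obtained by replacing each $\partial_i$ by $\hat\partial_i$. Modulo left multiples of $t$, every element of $\cO[\partial]$ can be written as $\sum_m\dl^m\hat Q_m$, without raising its order. Moreover,
$$\sum_m\dl^m\hat Q_m\,(t^{-1}\otimes c)=\sum_m(-1)^mm!\;t^{-m-1}\otimes Q_mc,$$
and this vanishes only if every $Q_mc$ does. By (C2), the characteristic variety is
$$\{t=0,\ \ \hat\xi\in\Ch(\cR c),\ \ \tau\text{ arbitrary}\},$$
where $\hat\xi_i$ is the symbol of $\hat\partial_i$.

By (C1), the symbol of $L_j$ vanishes on this set. At $t=\tau=0$ that symbol equals $\hat\xi(B_j-\lambda_0A_j)$. So $\Ch(\cR c)$ lies in the annihilator of a null 2-plane, which is itself a null 2-plane. Thus $\cR c$ is a non-zero thin submodule of $H/H_0$. This contradiction proves the claim.

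\medskip\noindent\emph{Step 3: conclusion.} Let $P\in\mathfrak a$. Step 2 applies also to $\mu P\omega=P(\mu\omega)$ at $\mu=0$. So modulo $KH_0$, the function $P\omega$ is a polynomial of degree at most 1 in $\lambda$. As $P$ commutes with $\dl$, we get $Ps\equiv0$ modulo $KH_0$.

Let $N_2\subset N/KH_0$ be generated by the components of $s$. We have just shown that $\xi\in\Ch(\cR/\mathfrak a)$ on $\Ch N_2$. Also $\tau=0$ on $\Ch N_2$. Indeed, by Step 1, the module generated by $\omega^0,\omega^1$ is an extension of a finite dimensional module by a submodule of $KH$, and $KH$ is generated by elements killed by $\dl$. So $\Ch N_2$ lies in a finite union of lines. Since $KH_0$ is thin, this proves (b). \qed

\section{Hidden symmetries}

\subsection{Passing to Taylor series}

Given $x\in M$, let $k_x$ be the algebraic closure of the fraction field of the ring of complex formal power series at $x$. Taking Taylor series, we regard the coframe as having coefficients in $k_x$.

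\begin{lemma}\label{good}
If $M$ is shearing, then for all $x$ in a dense open set we have $\Psi\ne0$ in $k_x[\lambda]$, and no $\lambda_0\in\PP^1(k_x)$ is integrable.
\end{lemma}

\begin{proof}
If $\cW^+$ vanished on an open set, $\D$ would be integrable over it. A hypersurface made of leaves and transverse to the fibres would then give an integrable field of SD null planes. So $\cW^+\ne0$ on a dense open set.

On a smaller dense open set the roots of $\Psi$ in $\C\PP^1$ have locally constant multiplicities, and are therefore smooth functions. By hypothesis, Eqn.~\eqref{integrable} fails for each of them on a dense open set. At a point $x$ of all these sets, the roots of $\Psi$ in $\PP^1(k_x)$ are the Taylor series of these functions, and none is integrable.
\end{proof}

\subsection{Proofs of Theorem~\ref{hidden} and Corollary~\ref{GS}}

Let $X$ be a local infinitesimal symmetry of $\D$, and put $\omega=\theta(X)$. Then $X$ preserves $\E=[\D,\D]$ on the dense set $\{\Psi\ne0\}$, hence it preserves $\E$ everywhere. That is, $\Lie_X\theta=0$ on $\E$. In particular $\bS\omega=0$.

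Take a point $z$ lying over the dense open set of Lemma~\ref{good}. Let $N$ be the algebraic closure of the fraction field of the ring of complex formal power series at $z$. By Prop.~\ref{key}a, the Taylor series of $\dl^2\omega$ at $z$ vanishes. Such points are dense, so $\dl^2\omega=0$.

By Lemma~\ref{lin}b, locally $X=X_0+w\dl$ with $X_0$ a vector field on $M$. Then $\la\Lie_{X_0}\theta\ra=\bS\omega=0$, so $X_0$ is conformal Killing by Lemma~\ref{lin}a. The difference between $X$ and the lift of $X_0$ is a vertical symmetry of $\E$, and vanishes by Eqn.~\eqref{inE}. This proves Thm.~\ref{hidden}.

For Cor.~\ref{GS}(1) we use the Goldberg--Sachs theorem, in the form valid in every signature \cite{GHN}: for an Einstein metric, an integrable field of real or complex SD null planes is a multiple root of $\Psi$. A metric as in (1) is therefore shearing.

For (2), recall that the isotropy algebra of the $\mathfrak g_2$-symmetric distribution preserves no line in $[\D,\D]$ transverse to $\D$, because $[\mathfrak g_1,\mathfrak g_{-2}]=\mathfrak g_{-1}$ in its grading. So some symmetry moves $V$, and no open subset of $M$ is shearing. \qed

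\section{Distributions with several twistor fibrations}

\subsection{The universal deformation}\label{universal}

Let $F$ be an algebraically closed field of characteristic zero with commuting derivations $\partial/\partial y^1,\dots,\partial/\partial y^5$. Six elements $f^r_m\in F$ define a rank 3 distribution $\E$, as in Eqn.~\eqref{graph}.

\begin{definition}
A \emph{twistor structure} on $\E$ over $F$ consists of:
\begin{itemize}
\item elements $x^1,\dots,x^4,\lambda\in F$ with non-zero jacobian, whose dual derivations we denote by $\partial_1,\dots,\partial_4,\dl$;
\item a coframe $\alpha^i,\beta^i$ in $dx^1,\dots,dx^4$, with coefficients in $k=\ker\dl$, such that $\Psi\ne0$ and $\theta^0,\theta^1$ annihilate $\E$.
\end{itemize}
Its \emph{vertical line} is $F\dl$.
\end{definition}

The field $k$ is algebraically closed and $\lambda$ is transcendental over it. So Prop.~\ref{key} applies to every $F[\partial]$-module. The filtered ring $F[\partial]$ does not depend on the twistor structure.

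Let $F_0\subset F$ be a differential subfield, and let $\delta:F\to\Omega$ be the universal derivation into the K\"ahler differentials of $F$ over $F_0$. Then $\Omega$ is an $F[\partial]$-module, and $\delta$ commutes with each $\partial/\partial y^m$ \cite{Jo}. The transcendence degree over $F_0$ of a set of elements is the dimension of the span of their differentials.

Given a twistor structure, put
$$X=(\delta x^i)\partial_i+(\delta\lambda)\dl,\qquad\dot u=\delta u-X(u)\quad(u\in F).$$
The derivation $u\mapsto\dot u$ kills $x^i$ and $\lambda$. It also commutes with $\partial_i$ and $\dl$, since each commutator is a vector field with coefficients in $\Omega$ which kills $x^1,\dots,x^4,\lambda$. Applied to the coefficients of the coframe, it gives a variation on $M$ in the sense of Sect.~\ref{linear}. Letting $\delta$ act on components in the $y$-coordinates, we have
\begin{equation}\label{delta}
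\delta\theta=\dot\theta+\Lie_X\theta.
\end{equation}

\subsection{Proof of Theorem~\ref{finite}}

Let $\Q\la f\ra$ denote the field generated by the $f^r_m$ and their derivatives.

\begin{lemma}\label{algebraic}
If a twistor structure has no integrable $\lambda_0\in\PP^1(k)$, then the ratios of the $y$-components of $\dl$ are algebraic over $\Q\la f\ra$.
\end{lemma}

\begin{proof}
Take $F_0=\Q\la f\ra$. Then $\delta\theta=0$ on $\E$. With $\omega=\theta(X)$, Eqn.~\eqref{delta} gives $\bS\omega=-\la\dot\theta\ra$ and $(\Lie_X\theta)(\dl)=0$. By Prop.~\ref{key}a and Lemma~\ref{lin}, $\dl(\delta x^i)=0$.

Now apply $\delta$ to the equations $\dl x^i=0$. It follows that the vector field $\delta(\dl)$ kills every $x^i$, so it is a multiple of $\dl$. Hence $\delta$ kills the ratios of the components of $\dl$.
\end{proof}

The hypothesis of the lemma is a first order condition on finitely many elements of an algebraically closed differential field. By the compactness theorem of first order logic, finitely many polynomials suffice for its conclusion. That is, there are polynomials $P_1(T),\dots,P_l(T)$, whose coefficients are differential polynomials in $f$ over $\Q$, such that in every instance of the lemma each ratio is a root of some $P_a$ which does not vanish identically at the given $f$. (Otherwise compactness would produce an instance with a transcendental ratio.)

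Let $d$ be the sum of the degrees of the $P_a$. A line in $\E$ is determined by the ratios of its first three components. So for given $f$ there are at most $N_0=3d^2$ vertical lines as in the lemma.

Suppose now that $N_0+1$ smooth shearing realizations have vertical line fields with different Taylor series at $z$. The same is then true at all nearby points. We may therefore assume that $z$ lies over the set of Lemma~\ref{good} for each realization. Taking Taylor series at $z$, we get $N_0+1$ twistor structures over one field, with different vertical lines. None has an integrable $\lambda_0$, since such a $\lambda_0$ is a root of $\Psi$ and so would already lie in $\PP^1(k_x)$. This is a contradiction. \qed

\subsection{The linearized conformal invariants}\label{invariants}

From now on $F_0=\Q$. Given a twistor structure, let $I\subset\cR^{10}$ be the left module of operators $P$, acting on symmetric 2-tensors, such that
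$$P(\Lie_Yg+\varrho g)=0$$
identically in the vector field $Y$ and the function $\varrho$. Let $I_n$ consist of its elements of order at most $n$. Let $\cI\subset\Omega$ be the $F[\partial]$-module generated by $I\dot g$. It is finitely generated, since $I$ is.

\begin{proposition}\label{thin}
If $\E$ has a second twistor structure with a different vertical line, then $\cI$ is thin.
\end{proposition}

\begin{proof}
Mark the objects belonging to the second structure with a prime. Let $\cH$ and $\cH'$ be the submodules of $\Omega$ generated by the coefficients of $\dot\alpha^i,\dot\beta^i$ and of $\dot\alpha'^i,\dot\beta'^i$ (resp.). Then $\cI\subset\cH$. It is enough to show that $\cH\cap\cH'$ is thin, and that the image of $\cI$ in $\Omega/\cH'$ is thin.

\medskip\noindent\emph{The intersection.} The generators of $\cH$ are killed by $\dl$, and those of $\cH'$ by $\partial_{\lambda'}$. By (C1), (C2) and (C4), the symbols of these two fields and of all their brackets vanish on $\Ch(\cH\cap\cH')$.

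Let $\zeta=(\partial_{\lambda'}x^i)\partial_i$ be the projection of $\partial_{\lambda'}$ to $M$. Since $\partial_{\lambda'}$ lies in $\E$ and is not vertical, $\zeta=v^j(B_j-\lambda A_j)$ with $v\ne0$. Let $\zeta_1,\zeta_2$ be the first and second $\lambda$-derivatives of $\zeta$. They are the projections of $[\dl,\partial_{\lambda'}]$ and $[\dl,[\dl,\partial_{\lambda'}]]$. As $\theta^i(\zeta)=0$ and $\theta^i(\zeta_1)=-v^i$, the vectors $\zeta,\zeta_1$ are independent. So $\Ch(\cH\cap\cH')$ is a cone in the 2-plane
$$\Pi=\{\tau=0,\ \xi(\zeta)=\xi(\zeta_1)=0\}.$$
If it is not all of $\Pi$, it lies in a finite union of lines. If it is all of $\Pi$, then $\xi(\zeta_2)=0$ on $\Pi$, so $\zeta_2$ is a combination of $\zeta$ and $\zeta_1$. Differentiating $g(\zeta,\zeta)=0$ twice then gives
$$g(\zeta,\zeta_1)=0,\qquad g(\zeta_1,\zeta_1)=-g(\zeta,\zeta_2)=0,$$
so $\Pi$ is totally null. In both cases $\cH\cap\cH'$ is thin.

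\medskip\noindent\emph{The quotient.} We have $\theta'=G\theta$ for an invertible matrix $G$. Hence on $\E$ we have $\delta\theta'=G\,\delta\theta$ and $\Lie_{X'}\theta'=G\,\Lie_{X'}\theta$. Comparing Eqn.~\eqref{delta} for the two structures gives
$$\dot\theta=\Lie_{X'-X}\theta+G^{-1}\dot\theta'\quad\text{on }\E.$$
So in $\Omega/\cH'$, the pair $\omega=\theta(X'-X)$ satisfies $\bS\omega=\la\dot\theta\ra$. By Lemma~\ref{lin}a and Prop.~\ref{key}b, the components of $\dl^2\omega$ generate a thin $K[\partial]$-module. By (C2), the $F[\partial]$-module $\mathcal S\subset\Omega/\cH'$ which they generate is thin as well.

Modulo $\mathcal S$, Lemma~\ref{lin}b gives $\omega=\theta(X_0)$, and so $\la\dot\theta-\Lie_{X_0}\theta\ra=0$. By Lemma~\ref{lin}a, $\dot g=\Lie_{X_0}g+\varrho g$ for some $\varrho$. Hence $I\dot g=0$ modulo $\mathcal S$. Thus the image of $\cI$ lies in $\mathcal S$.
\end{proof}

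\begin{cor}\label{count}
Under the same hypothesis, the components of the $n$-jet of $g$ in the coordinates $x^i$ have transcendence degree at most $\gamma_n+O(n^2)$ over $\Q$.
\end{cor}

\begin{proof}
The differentials of these components agree with the components of the $n$-jet of $\dot g$, modulo the four elements $\delta x^i$. So it suffices to bound the span of the elements $P\dot g$, for $P\in\cR^{10}$ of order at most $n$.

For such $P$, the expression $P(\Lie_Yg+\varrho g)$ has order at most $n+1$ in $Y$ and at most $n$ in $\varrho$. Hence $I_n$ has codimension at most $\gamma_n+4$ among these $P$.

Choose finitely many $P_a\in I$ whose symbols generate the module of symbols of $I$. Then $I_n\dot g$ lies in the span of the derivatives of order at most $n$ of the $P_a\dot g$. By (C3),
\begin{equation}\label{growth}
\dim_F\operatorname{span}(I_n\dot g)=O(n^{\dim\Ch\cI}).
\end{equation}
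By Prop.~\ref{thin}, $\dim\Ch\cI\le2$.
\end{proof}

\subsection{The upper bound in Theorem~\ref{torelli}}\label{upper}

Let $\mathcal B$ be the differential $\Q$-algebra generated by $f$ and the data of two twistor structures on $\E$, subject to their defining equations. We invert in it both jacobians, both coframe determinants, $\Psi$, $\Psi'$ and $\sum_i(\dl x'^i)^2$.

The algebra $\mathcal B$ is differentially finitely generated. By the Ritt--Raudenbush theorem \cite[Ch.~III]{Ko}, it has finitely many minimal primes $\mathfrak p$, all of them differential ideals. Cor.~\ref{count} applies to the algebraic closure of the fraction field of each $\mathcal B/\mathfrak p$. So the polynomial relations which the $n$-jet of $g$ satisfies modulo $\mathfrak p$ define a variety in $J^n$ of dimension at most $\gamma_n+C_{\mathfrak p}n^2$.

Now let $x$ be an exceptional point of a smooth conformal structure, with $z$ and $\varphi$ as in the definition. Choose any representative metric and any coordinates centered at $x$. Taking Taylor series at $z$ gives a differential homomorphism $\mathcal B\to\R[[y]]$. Its kernel is prime, so it contains one of the $\mathfrak p$. Evaluating at $z$, we see that the $n$-jet of $g$ at $x$ lies in the corresponding variety. Thus $\dim Y_n\le\gamma_n+Cn^2$, with $C=\max C_{\mathfrak p}$. \qed

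\begin{proof}[Proof of Cor.~\ref{generic}]
(1) We have $\dim J^n\sim10n^4/24$ and $\gamma_n\sim5n^4/24$. So for some $n$ the closed invariant algebraic set $Y_n$ has codimension greater than 4. By Thom's transversality theorem, the metrics whose $n$-jets avoid it form an open dense set.

(2) The Einstein equations with prescribed scalar curvature are formally integrable, their only compatibility conditions being the four Bianchi identities \cite{Gq}; see also \cite{Kr2}. The $n$-jets of solutions therefore form a set of dimension
$$10\binom{n+4}4-10\binom{n+2}4+4\binom{n+1}4.$$
Conformal rescaling adds $\binom{n+4}{4}-O(1)$ dimensions, because the jet of a conformal factor relating two Einstein jets is determined by its 2-jet. The total is $\gamma_n+\frac23n^3+O(n^2)$.

For self-dual conformal structures, the number of independent differential invariants of order at most $n$ grows like a positive multiple of $n^3$ \cite{KS}. Since stabilizers in $G_n$ have bounded dimension, the $n$-jets again fill a set whose dimension exceeds $\gamma_n$ by a quantity of order $n^3$.
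\end{proof}

\subsection{Proof of Theorem~\ref{formula}}

Let $F_1$ be the field of rational functions over $\Q$ in the jets of $x^i,\lambda$ with respect to $y$ and the jets of the coframe with respect to $x$, all taken as independent variables. It is a differential field by the chain rule. It contains the coefficients $f$ of the distribution $\{\theta=0\}$; this is the generic twistor distribution of the statement.

Let $\rho$ be a ratio of two $y$-components of $\dl$. We claim that $\rho\in\Q\la f\ra$. If not, then $\rho\otimes1\ne1\otimes\rho$ in the reduced differential ring $F_1\otimes_{\Q\la f\ra}F_1$. Some minimal prime does not contain their difference, and minimal primes are differential ideals. Dividing by it, we obtain a field over which one distribution has two twistor structures with different vertical lines. The components of the $n$-jet of the first metric are algebraically independent. For large $n$ this contradicts Cor.~\ref{count}.

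Clearing denominators, we get a vector field $Z_f$ whose components are differential polynomials in $f$, and which over $F_1$ is a non-zero multiple of $\dl$. The equation $Z_f\wedge\dl=0$ is an identity in independent jet variables. Its only denominators are the jacobian, the coframe determinant, and the minor needed to write $\E$ in the form \eqref{graph}. Hence it holds in every smooth realization. \qed

\section{Projective duality}

\subsection{The two metrics: proof of Theorem~\ref{duality}}

Use $u,v,x,y,a$ as coordinates. Substituting $b=y-ax$, write $\Phi=\Phi_0+\Phi_1a+\Phi_2a^2$, where the $\Phi_j$ depend on $u,v,x,y$. Put $\nu=dv-x\,du$ and
$$\alpha^0=\nu,\quad\beta^0=du,\quad\alpha^1=dy-\Phi_0\,du,\quad\beta^1=dx+\Phi_1\,du+\Phi_2\,\nu,\quad\lambda=-a.$$
The two forms in Eqn.~\eqref{pfaff} are then $\theta^0$ and $\theta^1+a\Phi_2\theta^0$. So they define the distribution $\E$ of the metric
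\begin{equation}\label{gPhi}
g_\Phi=\nu\,dx-du\,dy+\Phi_0\,du^2+\Phi_1\,du\,\nu+\Phi_2\,\nu^2.
\end{equation}

Since $dy-a\,dx=db+x\,da$, the map $\iota$ of Eqn.~\eqref{iota} transforms the system \eqref{pfaff} into the same system with $\Phi$ replaced by $\iota^*\Phi$. The polynomial $\iota^*\Phi$ satisfies the same hypotheses, and $\iota$ exchanges the two projections. This gives the second conformal structure. Both have the same $\E$, hence the same $\D$.

To find $\D$, put
$$\sigma=\partial_x+a\partial_y-\partial_a,\qquad W=\partial_u+(x+a)\partial_v+\Phi\,\partial_y.$$
Then $[\sigma,W]=(\sigma\Phi)\partial_y$ and $[\sigma,\partial_a]=-\partial_y$, so
$$[\sigma,\,W+(\sigma\Phi)\partial_a]=(\sigma^2\Phi)\,\partial_a.$$
Hence $L_1=\sigma$, $L_0\equiv W+(\sigma\Phi)\partial_a$ modulo $\sigma$, and $\Psi=\sigma^2\Phi$. Note that $\sigma y=a$ and $\sigma b=x$. For $\Phi=y^2b^2$ this gives Eqns.~\eqref{ode}.

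\medskip\noindent\emph{The structures are shearing.} Give $x,a$ weight 1 and $y,b$ weight 2. Then $\sigma$ lowers weights by one, and every monomial of $\Phi$ other than $y^2b^2$ has weight less than 8. Along the flow line of $\sigma$ through the origin, with parameter $t$, we have $y^2b^2=t^8/16$. So
$$\sigma^6\Psi=\sigma^8\Phi=8!/16\ne0.$$
A finite integrable $\lambda_0$ would be a root of every $\sigma^m\Psi$, so there is none. The coefficient of $a^4$ in $\Psi$ is $\partial_y^2\Phi_2$, a quadratic polynomial in $x$ with leading term $2x^2$. So $\lambda=\infty$ is not a root of $\Psi$ throughout any open set. Thus $g_\Phi$ is shearing, and so is $g_{\iota^*\Phi}$.

\medskip\noindent\emph{The germs are different.} Let $\Phi=y^2b^2$. Then $\Psi=2(xy+ab)^2+6axyb$. Where $xy\neq0$, put $r=x^2/y$, $a=(y/x)p$ and $T=p(1-p)$. This gives
$$\Psi=\frac{2y^4}{x^2}\,(T^2+5rT+r^2).$$
The four roots are $p=\frac12\pm\sqrt{\frac14-cr}$, where $c$ runs over the two solutions of $c^2+5c+1=0$. Their $j$-invariant is a conformal invariant and a non-constant rational function of $r$.

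As $\iota^*\Phi=\Phi$, the $j$-invariant of the second structure is the same function of $\iota^*r=-a^2/(y-ax)$. For fixed general $x,y$, the two invariants therefore differ for all but finitely many $a$. \qed

\subsection{The lower bound in Theorem~\ref{torelli}}\label{lower}

Consider the family
$$\Phi=y^2b^2+\sum_{i,j=0}^2r_{ij}(u,v)\,x^ia^j.$$
The exceptional points of each $g_\Phi$ are dense, so its $n$-jet at the origin lies in $Y_n$. By Eqn.~\eqref{gPhi}, these jets form an affine space $\mathcal F_n$, and each determines the $(n-2)$-jets of the nine functions $r_{ij}$. So $\dim\mathcal F_n\ge\frac92n^2-O(n)$.

We estimate the kernel of the differential of the action map $G_n\times\mathcal F_n\to Y_n$, at the identity and at $\Phi=y^2b^2$. An element of the kernel is determined by the $(n+1)$-jet of a vector field $Y$ such that, to order $n$,
$$\Lie_Yg_\Phi\in\operatorname{span}\{g_\Phi,\ du^2,\ du\,dv,\ dv^2\}.$$
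The lowest homogeneous part of $Y$ satisfies the same condition for the constant metric $dv\,dx-du\,dy$. With subscripts denoting derivatives, that condition reads
\begin{gather*}
Y^v_x=Y^u_y=0,\qquad Y^u_x=Y^v_y,\\
Y^y_x=Y^v_u,\qquad Y^x_y=Y^u_v,\qquad Y^x_x-Y^y_y=Y^u_u-Y^v_v.
\end{gather*}
The first line gives $(Y^u,Y^v)=(h_1+xh_3,\ h_2+yh_3)$, where the $h_m$ are functions of $u,v$. The second line then determines $(Y^x,Y^y)$ up to a pair of the same form. So the solutions depend on at most six functions of two variables. Filtering the kernel by order of vanishing, we see that its dimension is at most $3n^2+O(n)$. Therefore
$$\dim Y_n\ge\gamma_n+\tfrac92n^2-3n^2-O(n).$$
This completes the proof of Thm.~\ref{torelli}. \qed

\section{Rolling surfaces}

We prove Thm.~\ref{rolling}. The difference metric is
$$g=U_1g_1-U_2g_2,\qquad g_1=(dx^1)^2+(dx^2)^2,\quad g_2=(dx^3)^2+(dx^4)^2,$$
where $U_1$ depends only on $x^1,x^2$ and $U_2$ only on $x^3,x^4$.

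\subsection{The size of the exceptional set}

Add these conditions on the first metric to the relations of the algebra $\mathcal B$ of Sect.~\ref{upper}. By the argument given there, it suffices to improve the bound of Cor.~\ref{count} to $O(n)$.

We have $\dot g=\dot U_1g_1-\dot U_2g_2$. Here $\dot U_1$ is killed by $\partial_3,\partial_4,\dl$, and $\dot U_2$ by $\partial_1,\partial_2,\dl$. So $\Ch\cI$ lies in the union of two coordinate planes of the $\xi$-space, neither of which is totally null. Since $\cI$ is thin, $\dim\Ch\cI\le1$. By Eqn.~\eqref{growth}, $I_n\dot g$ spans a space of dimension $O(n)$.

Let $T_n$ be the space of $n$-jets, with coefficients in $F$, obtained by applying $F$-linear functionals on $\Omega$ to the $n$-jet of $\dot g$. We must show that $\dim T_n=O(n)$. The subspace of $T_n$ killed by $I_n$ has codimension $O(n)$. By the definition of $I_n$, each of its elements is the $n$-jet of some $\Lie_Yg+\varrho g$. Each is also the $n$-jet of a tensor $h_1(x^1,x^2)g_1+h_2(x^3,x^4)g_2$.

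For $Y=0$ this forces $\varrho$ to be constant. It remains to count the $(n+1)$-jets $Y$ with $\Lie_Yg\in\operatorname{span}\{g_1,g_2\}$ to order $n$. As in Sect.~\ref{lower}, it is enough to count the homogeneous solutions for a constant metric. In null coordinates we write this metric as $dz\,d\bar z-dw\,d\bar w$. The equations include
$$Y^z_{\bar z}=Y^w_{\bar w}=Y^{\bar w}_w=0,\qquad Y^z_w=Y^{\bar w}_{\bar z},\qquad Y^z_{\bar w}=Y^w_{\bar z}.$$
So $Y^z$ is independent of $\bar z$, and $Y^z_{ww}=Y^z_{\bar w\bar w}=0$. This leaves at most four monomials in each degree. The same holds for the other three components. Hence $\dim T_n=O(n)$.

\subsection{Recovering the surfaces}

If there are no exceptional points, then by Lemma~\ref{fibre} an equivalence is locally induced by a conformal map between the two products. Where the rolling distribution is $(2,3,5)$, the Gauss curvatures of the two surfaces differ. There both halves of the Weyl tensor are non-zero and of type D, and their simple eigenforms are the sum and the difference of the two area forms.

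Up to scale, the area forms are the only decomposable 2-forms in the span of these eigenforms. So the conformal map preserves or interchanges the two factors. Its conformal factor is then a function on the first surface alone, and also a function on the second alone. Hence it is constant. \qed

\end{document}
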